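# A direct proof of the Lagutinskii–Pereira extactic criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $d$-th extactic determinant of a planar polynomial vector field vanishes if and only if the field has a rational first integral of degree at most $d$. We prove this from the Wronskian criterion, Gauss's lemma and one comparison of degrees. The proof works over every field of characteristic zero and uses none of the theorems of Darboux–Jouanolou, Lüroth, Bertini or Stein. We also prove Pereira's companion theorem for complex manifolds by a short induction.

## 1. Introduction

For a derivation $D$, write
$$W_D(f_1,\dots,f_n)=\det\big(D^{j-1}f_i\big)_{1\le i,j\le n}.$$

Let $k$ be a field of characteristic zero, and let $X=a\,\partial_x+b\,\partial_y$ with $a,b\in k[x,y]$. Let $m_1,\dots,m_N$ be the monomials in $x,y$ of degree at most $d$. The $d$-th *extactic* of $X$ is
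$$E_d(X)=W_X(m_1,\dots,m_N).$$
Using another basis of the polynomials of degree at most $d$ multiplies it by a nonzero constant.

A *rational first integral* is an element $h\in k(x,y)\setminus k$ with $Xh=0$. If $h=P/Q$ in lowest terms, its *degree* is $\max(\deg P,\deg Q)$.

**Theorem A.** *$E_d(X)=0$ if and only if $X$ has a rational first integral of degree at most $d$. Consequently, for $d\ge1$, the least degree of a rational first integral is $d$ if and only if $E_d(X)=0$ and $E_{d-1}(X)\ne0$.*

For $k=\mathbb C$ this is the main criterion of Pereira's paper [P, Theorem 1]. He states it in homogeneous coordinates, and we recover that form in §4. His general theorem [P, Theorem 3] has no degree bound, and is contained in the following statement, whose terms are recalled in §5.

**Theorem B.** *Let $\mathcal F$ be a one-dimensional holomorphic foliation, possibly singular, on a connected complex manifold $M$. Let $V\ne0$ be a finite-dimensional space of holomorphic sections of a line bundle. If the extactic $\mathcal E(\mathcal F,V)$ vanishes identically, then $\mathcal F$ has a nonconstant meromorphic first integral on $M$.*

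### Previous proofs

The determinants go back to Lagutinskii (see [DLS]) and were rediscovered by Pereira. Theorem A is treated again by Christopher, Llibre and Pereira [CLP], and it underlies the algorithms of Chèze [Ch] and Chèze–Combot [CC]. A meromorphic first integral as in Theorem B is obtained by Corrêa, Maza and Soares [CMS, §4].

The proofs of Theorem A known to me have two parts.

1. **Existence of some first integral.** Pereira shows that every leaf lies on a curve of degree at most $d$, and quotes Darboux's criterion. A shorter way is to differentiate a minimal linear relation among the columns of the extactic matrix.

2. **The degree bound.** The integral just found may have large degree, since each of its fibres may contain many leaves. One therefore invokes a structure theorem. One option is that a non-composite pencil has an irreducible general member [J, Ch. 2, Théorème 3.4.6]. Another is that the field of first integrals has a single generator, by the extended Lüroth theorem [BCCW, Theorem 10]. In [P] this part is included in the appeal to Darboux's criterion.

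The second part is not a formal property of Wronskians: the degree bound is false in three variables [CC, Remark 22].

### What is new

The contribution is a proof of Theorem A that produces an integral of degree at most $d$ directly, with no preliminary integral and no structure theorem.

Let $F(u,v,x,y)=0$ be the irreducible equation of the trajectory through an indeterminate point $(u,v)$. Then $XF=LF$ for a polynomial $L$. The key observation is:

> Since $X$ does not raise the degree in $(u,v)$, the cofactor $L$ does not involve $(u,v)$.

So the coefficients of $F$ with respect to $u,v$ all have the same cofactor, and the quotient of two of them is the required integral.

The use of the minimal polynomial of a power series solution comes from Ferragut–Giacomini [FG] and Bostan–Chèze–Cluzeau–Weil [BCCW]. Indeterminate initial points are used in [CC] and, in geometric form, by Bonnet [B]. In [BCCW] the shape of the minimal polynomial is deduced from the structure theory of first integrals. The observation above replaces that theory. It is related to the degree comparison in the textbook proof of Lüroth's theorem, but I have not found it used for this purpose.

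For Theorem B the novelty is smaller. We apply the classical order reduction for Wronskians to global sections. This avoids the incidence variety and Grassmannian map of [P], and it requires no linear algebra over meromorphic functions.

## 2. Wronskians

This section is classical, and is included to make the paper self-contained. Let $D$ be a derivation of a field.

By Leibniz's rule, $(hD)^j(gf)$ equals $gh^jD^jf$ plus a combination of $f,Df,\dots,D^{j-1}f$ whose coefficients do not depend on $f$. Hence
$$W_{hD}(gf_1,\dots,gf_n)=g^n\,h^{n(n-1)/2}\,W_D(f_1,\dots,f_n).\tag{1}$$
If $n\ge2$ and $f_1\neq0$, factor out $f_1$ using (1), and expand along the entries $1,0,\dots,0$. This gives
$$W_D(f_1,\dots,f_n)=f_1^{\,n}\;W_D\big(D(f_2/f_1),\dots,D(f_n/f_1)\big).\tag{2}$$

**Lemma (Wronskian criterion).** *If $W_D(f_1,\dots,f_n)=0$, then $f_1,\dots,f_n$ are linearly dependent over the field of constants $\ker D$.*

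*Proof.* This is clear if $n=1$ or $f_1=0$. Otherwise, by (2) and induction, $\sum_{i\ge2}c_iD(f_i/f_1)=0$ for constants $c_i$ that are not all zero. Thus $\sum_{i\ge2}c_if_i$ is a constant multiple of $f_1$. ∎

## 3. Proof of Theorem A

Suppose that $h=P/Q$ is a first integral with $\deg P,\deg Q\le d$. Then $P$ and $Q$ are linearly independent over $k$, so we may include them in the basis defining $E_d(X)$. Since $X^jP=h\,X^jQ$ for all $j$, the determinant vanishes.

Conversely, suppose that $E_d(X)=0$. Then $d\ge1$, because $E_0(X)=1$. If $X=0$, then $x$ is a first integral. Otherwise, by symmetry, we may assume that $a\ne0$.

Let $u,v$ be new indeterminates, and let $X$ act on $R=k[u,v,x,y]$ with $Xu=Xv=0$. Let $\xi,\eta\in k[u,v][[t]]$ be the formal solution of
$$\xi'=a(\xi,\eta),\qquad \eta'=b(\xi,\eta),\qquad \xi(0)=u,\qquad\eta(0)=v.$$
These equations determine its coefficients recursively. For $G\in R$ put
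$$G^*=G(u,v,\xi,\eta).$$
The map $G\mapsto G^*$ is a ring homomorphism into a domain, and $(XG)^*=(G^*)'$ by the chain rule.

**Step 1. There is an irreducible $F\in R$, of degree at most $d$ in $(x,y)$, with $F^*=0$.**

We have $W_{d/dt}(m_1^*,\dots,m_N^*)=E_d(X)^*=0$. By the Lemma, applied in the field $k(u,v)((t))$, the $m_i^*$ are linearly dependent over $k(u,v)$. Clearing denominators gives a nonzero polynomial $\sum c_i(u,v)\,m_i$ that is sent to zero. One of its irreducible factors is also sent to zero. Call that factor $F$.

**Step 2. $F$ divides $XF$.**

First, every nonzero $G\in k[u,v,x]$ has $G^*\ne0$. Indeed, write $G=(x-u)^eH$ with $H(u,v,u)\ne0$. Then $H^*$ has nonzero constant term, and $\xi-u=a(u,v)\,t+\cdots\ne0$.

Now suppose that $F\nmid XF$. By Gauss's lemma, $F$ and $XF$ are coprime in $k(u,v,x)[y]$. Euclid's algorithm and clearing denominators give
$$A\,F+B\,XF=G,\qquad A,B\in R,\quad 0\ne G\in k[u,v,x].$$
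But $F^*=0$ and $(XF)^*=(F^*)'=0$. So $G^*=0$, a contradiction.

**Step 3. Two coefficients of $F$ give the first integral.**

Write $XF=LF$ with $L\in R$. The operator $X$ does not raise the total degree in $(u,v)$, and degrees add in products. Hence $L\in k[x,y]$. Expanding
$$F=\sum_{i,j}f_{ij}(x,y)\,u^iv^j$$
and comparing coefficients, we obtain
$$Xf_{ij}=L\,f_{ij},\qquad \deg f_{ij}\le d.$$

If the $f_{ij}$ were all scalar multiples of one polynomial $f$, we would have $F=c(u,v)f(x,y)$. Then $F^*$ would have the nonzero constant term $c(u,v)f(u,v)$, which is impossible. So two of the $f_{ij}$, say $P$ and $Q$, are linearly independent over $k$. The function $P/Q$ is nonconstant, has degree at most $d$, and satisfies
$$X(P/Q)=\frac{Q\cdot LP-P\cdot LQ}{Q^2}=0.$$

This proves the first assertion. The second follows by applying the first to $d$ and $d-1$. ∎

**Example.** For $X=x\partial_x+2y\partial_y$ we have $\xi=ue^t$ and $\eta=ve^{2t}$. Here $F=u^2y-vx^2$ and $XF=2F$. The coefficients of $F$ give the first integral $y/x^2$.

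**Remark.** The condition $E_d(X)=0$ is unchanged when $k$ is enlarged. So the least degree of a rational first integral does not depend on the ground field. This is a separate descent theorem in [BCCW, Theorem 11].

## 4. The homogeneous form

Pereira considers $Y=\sum_{i=0}^2A_i\,\partial_{z_i}$, where the $A_i\in\mathbb C[z_0,z_1,z_2]$ are forms of the same degree $r$. His extactic $\mathcal E_d(Y)$ is the Wronskian $W_Y$ of the monomials of degree $d$ in $z_0,z_1,z_2$.

Put $x=z_1/z_0$ and $y=z_2/z_0$. These monomials are then $z_0^dm_1,\dots,z_0^dm_N$. The derivation $z_0^{1-r}Y$ restricts on $\mathbb C(x,y)$ to the polynomial vector field
$$X=\big(A_1(1,x,y)-xA_0(1,x,y)\big)\partial_x+\big(A_2(1,x,y)-yA_0(1,x,y)\big)\partial_y.$$
By (1),
$$\mathcal E_d(Y)=z_0^{\,dN+(r-1)N(N-1)/2}\,E_d(X).$$
The rational first integrals of $Y$ on $\mathbb P^2$ are those of $X$, with the same degrees. Thus Theorem A gives [P, Theorem 1] as stated there, with no assumption on the singularities of $Y$.

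## 5. Proof of Theorem B

The foliation is given by holomorphic vector fields $X_\alpha$ on connected charts, with $X_\alpha=g_{\alpha\beta}X_\beta$ on overlaps. The nowhere vanishing functions $g_{\alpha\beta}$ define a line bundle $\mathcal K$. A meromorphic first integral is a meromorphic function killed by every $X_\alpha$. We write $X$ for any of these local fields.

Let $s_1,\dots,s_n$ be a basis of $V\subset H^0(M,\mathcal L)$. By (1), the local Wronskians $W_X(s_1,\dots,s_n)$ form a section of $\mathcal L^{n}\otimes\mathcal K^{n(n-1)/2}$. This section is $\mathcal E(\mathcal F,V)$.

*Proof.* We use induction on $n$, for all $\mathcal L$ at once. If $n=1$, the extactic is $s_1\neq0$, so there is nothing to prove. For $n\ge2$, consider
$$\sigma_i=s_1\,Xs_i-s_i\,Xs_1=s_1^2\,X(s_i/s_1),\qquad i=2,\dots,n.$$
The first expression shows that $\sigma_i$ is holomorphic. The second shows that it is a global section of $\mathcal L^2\otimes\mathcal K$.

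If $\sum_{i\ge2}c_i\sigma_i=0$ for complex numbers $c_i$ that are not all zero, then $\sum_{i\ge2}c_is_i/s_1$ is a meromorphic first integral. It is nonconstant because the $s_i$ are linearly independent.

Otherwise the $\sigma_i$ are $n-1$ linearly independent sections. By (1) and (2),
$$W_X(\sigma_2,\dots,\sigma_n)=s_1^{\,n-2}\,W_X(s_1,\dots,s_n)=0,$$
and the induction hypothesis applies. ∎

The first integral is holomorphic on the complement of its polar set, which is open and dense. This gives both assertions of [P, Theorem 3], and projectivity is not needed for the second.

## References

Numbered statements refer to the arXiv versions where these are listed.

[B] P. Bonnet, *Minimal invariant varieties and first integrals for algebraic foliations*, arXiv:math/0602274.

[BCCW] A. Bostan, G. Chèze, T. Cluzeau, J.-A. Weil, *Efficient algorithms for computing rational first integrals and Darboux polynomials of planar polynomial vector fields*, Math. Comp. 85 (2016); arXiv:1310.2778.

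[Ch] G. Chèze, *Computation of Darboux polynomials and rational first integrals with bounded degree in polynomial time*, J. Complexity 27 (2011); arXiv:1009.2876.

[CC] G. Chèze, T. Combot, *Symbolic computations of first integrals for polynomial vector fields*, Found. Comput. Math. 20 (2020); arXiv:1710.08225.

[CLP] C. Christopher, J. Llibre, J. V. Pereira, *Multiplicity of invariant algebraic curves in polynomial vector fields*, Pacific J. Math. 229 (2007), 63–117.

[CMS] M. Corrêa Jr., L. G. Maza, M. G. Soares, *Hypersurfaces invariant by Pfaff equations*, arXiv:1308.3251.

[DLS] V. A. Dobrovol'skii, N. V. Lokot', J.-M. Strelcyn, *Mikhail Nikolaevich Lagutinskii (1871–1915): un mathématicien méconnu*, Historia Math. 25 (1998), 245–264.

[FG] A. Ferragut, H. Giacomini, *A new algorithm for finding rational first integrals of polynomial vector fields*, Qual. Theory Dyn. Syst. 9 (2010).

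[J] J.-P. Jouanolou, *Équations de Pfaff algébriques*, Lecture Notes in Math. 708, Springer, 1979.

[P] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001), 1385–1405; arXiv:math/0011205.
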